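# A short proof of the four-point characterisation of coarse median spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niblo, Wright and Zhang proved that Bowditch's finite approximation axiom for coarse medians can be replaced by a four-point condition. We give a short proof from the axioms alone. Sequences modulo bounded distance form an exact median algebra, and the required approximations come from choosing representatives for a finite subalgebra. We also give a short direct proof that finitely generated median algebras are finite, a fact which the original argument quotes. The same method yields the characterisation of rank.

## 1. The theorem and its known proof

A *median algebra* is a set with a ternary operation $\langle xyz\rangle$ which is symmetric in its three arguments and satisfies
$$\langle xxy\rangle=x,\qquad \langle\langle xuy\rangle uz\rangle=\langle xu\langle yuz\rangle\rangle .$$
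The basic example is $\{0,1\}$ with majority vote.

Let $(X,d)$ be a metric space with a map $\mu\colon X^3\to X$. Write $a\sim_h b$ for $d(a,b)\le h$. A map $\lambda$ from a median algebra $\Pi$ to $X$ is an *$h$-quasimorphism* if
$$\lambda\langle xyz\rangle\sim_h\mu(\lambda x,\lambda y,\lambda z)\qquad\text{for all }x,y,z\in\Pi .$$
An *$h$-approximation* of $A\subseteq X$ consists of a finite median algebra $\Pi$, an $h$-quasimorphism $\lambda\colon\Pi\to X$, and a map $\pi\colon A\to\Pi$ with $\lambda\pi a\sim_h a$ for all $a\in A$.

Bowditch [1] calls $\mu$ a *coarse median* if the following hold.

* **(C1)** There is an affine function $\rho\colon[0,\infty)\to[0,\infty)$ such that, for all points of $X$,
$$d(\mu(a,b,c),\mu(a',b',c'))\le\rho\big(d(a,a')+d(b,b')+d(c,c')\big).$$
* **(C2)** For each $p$ there is $H(p)$ such that every $A\subseteq X$ with $1\le|A|\le p$ has an $H(p)$-approximation.

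**Theorem A** (Niblo–Wright–Zhang [6, Theorem 3.1]). *The map $\mu$ is a coarse median if and only if there are constants $\kappa_0,\kappa_4$ and an affine function $\rho\colon[0,\infty)\to[0,\infty)$ such that the following hold for all points of $X$.*

* **(C0′)** *$\mu(a,a,b)\sim_{\kappa_0}a$, and permuting the arguments of $\mu$ moves its value by at most $\kappa_0$.*
* **(C1′)** *$d(\mu(a,b,c),\mu(a',b,c))\le\rho(d(a,a'))$.*
* **(C2′)** *$\mu(\mu(a,b,c),b,e)\sim_{\kappa_4}\mu(a,b,\mu(c,b,e))$.*

*Moreover, $H(p)$ can be chosen to depend only on $p,\rho,\kappa_0,\kappa_4$. All of this remains true if "affine" is replaced by "non-decreasing" in both sets of axioms.*

### Previous work

The proof in [6, §3] has four parts.

1. It develops a language of formal ternary expressions, with four types of elementary transformation.
2. It shows that these transformations generate all median identities. This is a case of Birkhoff's completeness theorem.
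3. It bounds the metric error along a chain of transformations.
4. It quotes from van de Vel [9] that finitely generated median algebras are finite, so that only finitely many chains are needed.

This is the simplest proof known to me. Later papers, including [3, 7, 8], use the theorem by citing [6].

The fact quoted in part 4 is a substantial part of the work. Its usual proofs rest on the five-point distributive law or on the convexity theory of median algebras. Deriving the distributive law from the four-point axiom is itself a theorem of Kolibiar and Marcisová [5]. An equational derivation was later found by computer [10].

Bowditch's monograph [2] gives a systematic account of distributivity, free median algebras and derivations of identities in its Sections 4–6. I have not been able to compare the argument below with its full text.

### What is new

The contribution is the proof, which makes two simplifications.

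* Parts 1–3 are replaced by passing to sequences modulo bounded distance. No formal expressions, free algebras or completeness theorem are needed.
* The fact quoted in part 4 is proved directly from the four-point axiom, without the distributive law or Zorn's lemma. A maximal subset of the generators produces a halfspace separating two given points.

Sections 2 and 3 contain the whole proof and use no outside result. Section 4 is a supplement on rank.

Some ingredients are classical. Identity (1) below is Isbell's condition [4], and its derivation is that of Kolibiar and Marcisová, as reproduced by Knuth in [10]. The statements of Lemmas 1 and 2 are well known, as is counting by homomorphisms to $\{0,1\}$. The quotient in Section 3 is a variant of a reduced product. It resembles Bowditch's use of asymptotic cones [1], but has no rescaling and no ultrafilter.

## 2. Finitely generated median algebras are finite

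In a median algebra write $x\wedge_u y=\langle xuy\rangle$. By the axioms, each $\wedge_u$ is commutative, idempotent and associative, and the subscript may be exchanged with either argument. Define
$$C(u,v)=\{x:\langle uvx\rangle=v\}.$$
This is the set of points lying beyond $v$ as seen from $u$.

**Lemma 1.** *If $x,y\in C(u,v)$, then $\langle xyz\rangle\in C(u,v)$ for every $z$.*

*Proof.* Put $t=\langle xyz\rangle$ and $m=x\wedge_u y$. Then $m\wedge_u x=m$ and $v\wedge_u m=v$. Associativity of $\wedge_x$ gives
$$x\wedge_u t=u\wedge_x(y\wedge_x z)=(u\wedge_x y)\wedge_x z=\langle mxz\rangle .$$
Associativity of $\wedge_u$ and of $\wedge_m$ now gives
$$m\wedge_u t=m\wedge_u(x\wedge_u t)=u\wedge_m(x\wedge_m z)=(u\wedge_m x)\wedge_m z=\langle mmz\rangle=m. \tag{1}$$
Hence $v\wedge_u t=v\wedge_u m\wedge_u t=v\wedge_u m=v$. ∎

**Lemma 2.** *Let $\Pi$ be a median algebra generated by a set $S$ of at most $p$ elements. For any distinct $u,w\in\Pi$ there is a homomorphism $f\colon\Pi\to\{0,1\}$ with $f(u)=0$ and $f(w)=1$. Consequently $|\Pi|\le 2^{2^p}$.*

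*Proof.* Choose a maximal subset $T=\{s_1,\dots,s_r\}$ of $S$ such that
$$v=w\wedge_u s_1\wedge_u\dots\wedge_u s_r$$
is different from $u$. This is possible because the empty subset gives $v=w\neq u$.

For $s\in T$ we have $v\wedge_u s=v$. For $s\in S\setminus T$ we have $v\wedge_u s=u$, by maximality. So $S$ is covered by the disjoint sets $C(u,v)$ and $C(v,u)$, which contain $w$ and $u$ respectively.

Of any three points in the union of these two sets, two lie in the same set. By Lemma 1 their median lies in that set too. The union is therefore a subalgebra containing $S$, so it is all of $\Pi$. The same observation shows that the indicator function $f$ of $C(u,v)$ is a homomorphism.

A homomorphism $\Pi\to\{0,1\}$ is determined by its values on $S$, so there are at most $2^p$ of them. They separate points, so $|\Pi|\le2^{2^p}$. ∎

## 3. Proof of Theorem A

An affine function $[0,\infty)\to[0,\infty)$ is non-decreasing, so we treat both versions of the theorem together.

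### Sufficiency

Assume (C0′), (C1′) and (C2′). We can pass from $(a,b,c)$ to $(a',b',c')$ in three rounds, each of which changes the first entry and then rotates the triple. Thus, with $t=d(a,a')+d(b,b')+d(c,c')$,
$$d(\mu(a,b,c),\mu(a',b',c'))\le3\rho(t)+3\kappa_0. \tag{2}$$
This proves (C1).

Fix $p,\rho,\kappa_0,\kappa_4$, and suppose that no single constant $H(p)$ works for all spaces with these parameters. Then for each $k\in\mathbb N$ there is such a space $X_k$ with a subset $A_k=\{a_k^1,\dots,a_k^p\}$ that has no $k$-approximation. Repetitions are allowed in this list. We write $d$ and $\mu$ for the metric and operation on every $X_k$.

Let
$$M=\Big(\prod_k X_k\Big)\Big/\approx,\qquad\text{where }(x_k)\approx(y_k)\iff\sup_k d(x_k,y_k)<\infty .$$
By (2), applying $\mu$ termwise gives a well-defined ternary operation on $M$. By (C0′) and (C2′), this operation satisfies the median algebra axioms exactly.

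Let $\alpha^i\in M$ be the class of $(a^i_k)_k$. By Lemma 2, the subalgebra $\Pi$ generated by $\alpha^1,\dots,\alpha^p$ is finite. For each $x\in\Pi$ choose a representative sequence $(\lambda_kx)_k$. This defines maps $\lambda_k\colon\Pi\to X_k$. By the definition of $M$, each of the sequences
$$d\big(\lambda_k\langle xyz\rangle,\ \mu(\lambda_kx,\lambda_ky,\lambda_kz)\big)\quad(x,y,z\in\Pi),
\qquad d(\lambda_k\alpha^i,a^i_k)\quad(1\le i\le p)$$
is bounded in $k$. There are finitely many of them, so they have a common bound $h$.

For $a\in A_k$ put $\pi_ka=\alpha^i$, where $i$ is least with $a=a_k^i$. Then $(\Pi,\lambda_k,\pi_k)$ is an $h$-approximation of $A_k$ for every $k$. For $k\ge h$ this is a contradiction. Hence (C2) holds, with the stated uniformity.

### Necessity

Assume (C1) and (C2). Condition (C1′) is a special case of (C1). Given $a,b,c,e\in X$, take an $h$-approximation $(\Pi,\lambda,\pi)$ of $\{a,b,c,e\}$ with $h=H(4)$. Put $g(r)=r+\rho(3r)+h$. Then
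$$y_i\sim_r\lambda x_i\ \ (i=1,2,3)\quad\Longrightarrow\quad\mu(y_1,y_2,y_3)\sim_{g(r)}\lambda\langle x_1x_2x_3\rangle .$$
The expressions in (C0′) and (C2′) have nesting depth at most two. So each lies within $g(g(h))$ of the $\lambda$-image of the corresponding expression in $\Pi$. In $\Pi$ the two sides of each axiom are equal. We may therefore take $\kappa_0=\kappa_4=2g(g(h))$. ∎

### Remarks

1. The construction in [6] also gives $\lambda\pi a=a$ exactly. This can be arranged from any $h$-approximation. Give $A$ the median of a linear order and replace $\Pi$ by $\Pi\times A$. Put $\pi'a=(\pi a,a)$. Put $\lambda'(x,a)=a$ if $x=\pi a$, and $\lambda'(x,a)=\lambda x$ otherwise. Then $\lambda'\pi'a=a$, and $\lambda'$ is a $(2h+\rho(3h))$-quasimorphism, with $\rho$ as in (C1).

2. Every identity of median algebras holds in $X$ up to an error depending only on the identity and on $\rho,\kappa_0,\kappa_4$. Otherwise a sequence of examples with unbounded error would violate the identity in $M$. This recovers the conclusion of parts 1–3 of the original proof.

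3. The argument gives no numerical value for $H(p)$. None is given in [6] either, although one could in principle be extracted from explicit chains of transformations.

## 4. Supplement: rank

The same construction proves the characterisation of rank in [6], without hyperplane collapses or estimates for iterated medians.

Fix $n\ge0$ and let $Q=\{0,1\}^{n+1}$, with coordinatewise majority vote. A median algebra has *rank at most $n$* if it has no subalgebra isomorphic to $Q$. A coarse median has *rank at most $n$* if (C2) holds, for some $H$, with every $\Pi$ of rank at most $n$. Put $[a,b]=\{\mu(a,x,b):x\in X\}$.

**Theorem B** ([6, Theorem 4.11]). *For a coarse median $\mu$ on $X$ the following are equivalent.*

1. *$\mu$ has rank at most $n$.*
2. *For every $\varepsilon>0$ there is $R$ such that, whenever $e^0,\dots,e^n\in[a,b]$ satisfy $\mu(e^i,a,e^j)\sim_\varepsilon a$ for all $i\ne j$, some $e^i\sim_R a$.*
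3. *For every $L>0$ there is $R$ such that every $L$-quasimorphism $Q\to X$ sends some two adjacent vertices to points at distance at most $R$.*

*Proof.* We use the algebra $M$ of Section 3, with $X_k=X$ for all $k$. For fixed $L$, a sequence of $L$-quasimorphisms $P\to X$ induces a homomorphism $P\to M$.

**3 ⇒ 1.** Suppose 1 fails. Then for some $p$ there are non-empty sets $A_k$ of at most $p$ points such that $A_k$ has no $k$-approximation of rank at most $n$. Pass to a subsequence for which the algebra $\Pi$ of Section 3 has the fewest elements, and construct $\lambda_k$ and $h$ as there.

For distinct $x,y\in\Pi$ we have $d(\lambda_kx,\lambda_ky)\to\infty$. Otherwise this distance would be bounded on a further subsequence, whose algebra would be a proper quotient of $\Pi$. Since every $\lambda_k$ is an $h$-quasimorphism, condition 3 shows that $\Pi$ contains no copy of $Q$. So all the remaining $A_k$ have $h$-approximations of rank at most $n$, a contradiction.

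**2 ⇒ 3.** Suppose that $\sigma_k\colon Q\to X$ are $L$-quasimorphisms, and that $\sigma_k$ sends every adjacent pair more than $k$ apart. Let $\delta^0,\dots,\delta^n$ be the unit vectors of $Q$, and put
$$a_k=\sigma_k\mathbf 0,\qquad b_k=\sigma_k\mathbf 1,\qquad e_k^i=\mu(a_k,\sigma_k\delta^i,b_k)\in[a_k,b_k].$$
In $Q$ we have $\langle\mathbf 0\,\delta^i\,\mathbf 1\rangle=\delta^i$, and $\langle\delta^i\,\mathbf 0\,\delta^j\rangle=\mathbf 0$ for $i\ne j$. Applying the induced homomorphism $Q\to M$ shows that $d(e^i_k,\sigma_k\delta^i)$ and $d(\mu(e^i_k,a_k,e^j_k),a_k)$ are bounded in $k$. The first bound gives $d(e_k^i,a_k)\to\infty$ for every $i$. So 2 fails.

**1 ⇒ 2.** Suppose that 1 holds and that 2 fails for some $\varepsilon$. Choose witnesses $a_k,b_k,e_k^i$ with $d(e^i_k,a_k)>k$ for all $i$. For each $k$, take an $H(n+3)$-approximation of these points of rank at most $n$. We may assume that its algebra is generated by the images of the points.

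By Lemma 2 there are, up to isomorphism, finitely many median algebras with $n+3$ labelled generators. After passing to a subsequence, all our approximations therefore use one algebra $P$, with generators $\bar a,\bar b,\bar e^i$. The induced homomorphism $\lambda\colon P\to M$ sends these to the classes $a,b,e^i$ of the witnesses, which satisfy
$$e^i\ne a,\qquad\langle a\,e^i\,b\rangle=e^i,\qquad\langle e^i\,a\,e^j\rangle=a\quad(i\ne j).$$
Lemma 2 gives homomorphisms $f_i\colon\lambda(P)\to\{0,1\}$ with $f_i(a)=0$ and $f_i(e^i)=1$. The displayed relations force $f_i(b)=1$, and $f_i(e^j)=0$ for $j\ne i$.

Identify each $x\in P$ with the set of homomorphisms $f\colon P\to\{0,1\}$ such that $f(\bar a)=0$ and $f(x)=1$. This is injective by Lemma 2, since $1-f$ is a homomorphism whenever $f$ is. The median becomes majority vote of sets, and $\bar a=\varnothing$. Thus $\langle x\bar ay\rangle=x\cap y$, and $\langle x\bar by\rangle=x\cup y$ for $x,y\subseteq\bar b$. So $P$ contains every set built from the sets $E_i=\bar e^i\cap\bar b$ by unions and intersections.

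Let $Z=\bigcup_{i\ne j}(E_i\cap E_j)$. The sets $E_i\setminus Z$ are pairwise disjoint, and they are non-empty because $f_i\circ\lambda\in E_i\setminus Z$. Hence the sets
$$Z\cup\bigcup_{i\in J}E_i,\qquad J\subseteq\{0,\dots,n\},$$
form a copy of $Q$ in $P$. This contradicts the bound on the rank of $P$. ∎

Theorems A and B together give the combined characterisation of coarse median spaces of rank at most $n$ in [6, Theorem 4.12].
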